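\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\EN}{\mathcal{E}_N}
\newcommand{\DN}{\mathcal{D}_N}
\newcommand{\DHJ}{\mathcal{D}_N^{\mathrm{HJ}}}

\begin{document}

\title{A short proof of exponential decay for the\\
Vlasov-Poisson-Fokker-Planck equation near Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hwang and Jang that small smooth
solutions of the Vlasov-Poisson-Fokker-Planck system converge exponentially
to the Maxwellian, in the whole space and in the periodic box. The proof adds
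two direct energy estimates, one for the distance to the Maxwellian at rest
and one for the linearized distance to the Maxwellian drifting with the
electric field.
\end{abstract}

\section{Introduction}

This article concerns the return to equilibrium for the
Vlasov-Poisson-Fokker-Planck (VPFP) system, which models charged particles
moving in a thermal bath and a uniform neutralizing background. With friction
and diffusion coefficients equal to one, as in \cite{HJ}, the system is
\begin{equation}\label{VPFP}
f_t+v\cdot\nabla_xf=\dv_v\big(\nabla_vf+(v-E)f\big),\qquad
E=-\nabla\phi,\qquad -\Delta\phi=\int_{\R^3}f\,dv-1 .
\end{equation}
Here $f(t,x,v)$ is the particle distribution, $E(t,x)$ is the electric field,
$v\in\R^3$, and $x\in\Omega$ with $\Omega=\R^3$ or $\mathbb{T}^3$. The
equilibrium is $f=\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$, $E=0$. Setting
\[
f=\mu(1+h),\qquad T:=\del_t+v\cdot\nabla_x ,
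\]
we obtain the perturbed form
\begin{equation}\label{pVPFP}
Th=\frac1\mu\dv_v\big[\mu\,(\nabla_vh-E-hE)\big],\qquad
E=-\nabla\phi,\qquad -\Delta\phi=\int_{\R^3}h\mu\,dv .
\end{equation}
The unknown used in \cite{HJ} is $g=\sqrt\mu\,h$.

Hwang and Jang \cite{HJ} proved that small smooth solutions of \eqref{pVPFP}
decay exponentially, even in $\R^3$ without confinement. The difficulty is
that collisions act only in $v$, so the basic energy estimate damps neither
the density nor the field. Following Guo's energy method \cite{G}, they split
the solution into macroscopic and microscopic parts and derive the equation
for the momentum. They test this equation against the gradients of the
density and of the potential, and add a small multiple of the result to the
basic estimate.

Later energy proofs keep this pattern, in which a small corrector is added to
the energy; see \cite{V,DMS} for the general theory of hypocoercivity. Jin and
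Zhu \cite{JZ} adapted the proof of \cite{HJ} to singular scalings and random
data in one dimension. Their correctors are products of the momentum and the
field, and of their derivatives. Single correctors of this type are used by
Blaustein and Filbet \cite{BF} for the linearized periodic problem, and by
Carrillo, Koo and Song \cite{CKS} for Fokker-Planck equations without a
self-consistent force. Herda and Rodrigues \cite{HR} treat $\mathbb{T}^2$ and
outline a corrector argument for the whole plane. The problem with a confining
potential is studied in \cite{ADLT,GH}. A different approach, through the
spectrum and the Green's function, is taken in \cite{Z}.

Our proof replaces the macroscopic analysis by a change of unknown. The right
side of \eqref{VPFP} vanishes on the drifting Maxwellian
$\mu(v-E)=\mu(v)(1+v\cdot E+O(|E|^2))$. To first order, the perturbation of
this Maxwellian is
\[
w:=h-v\cdot E .
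\]
We perform the basic energy estimate for $h$, repeat it for $w$, and add the
two. The field is then damped simply because $E=\nabla_vh-\nabla_vw$, and the
damping of the density comes from one integration by parts in $v$. There is no
momentum equation, no micro-macro decomposition and no small weight to choose.
All orders of derivatives are treated at once, and the nonlinearity is
estimated in one line.

The drifting Maxwellian is the familiar local equilibrium of the high-field
limit \cite{NPS}. A second energy written for a shifted velocity is also a
known device for compressible fluids, as in the Bresch-Desjardins entropy
\cite{BD} and Haspot's effective velocity \cite{Ha}. Moreover, expanding the
square of $w$ produces the momentum-field product that already occurs in
\cite{HJ,JZ,BF,CKS}. What we have not found in the literature is the
observation that the direct energy estimate for $w$ supplies all the missing
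dissipation.

Section \ref{2} fixes the notation and states the results. Section \ref{3}
contains the two energy estimates, and Section \ref{4} adds them.

\section{Notations and Main Results}\label{2}

Fix an integer $N\ge2$. For scalar, vector or matrix valued functions we use a
single inner product,
\[
(a,b):=\sum_{|\alpha|\le N}\int_\Omega\int_{\R^3}
\del_x^\alpha a\cdot\del_x^\alpha b\;\mu\,dv\,dx,\qquad \|a\|^2:=(a,a).
\]
On functions of $x$ alone, $\|\cdot\|$ is the norm of $H^N(\Omega)$. The
density and momentum fluctuations are
\[
\sigma:=\int h\mu\,dv=\int w\mu\,dv,\qquad
u:=\int vh\mu\,dv=\int\nabla_vh\,\mu\,dv .
\]
We need three textbook facts, for a scalar function $a$ and a vector field
$B$:
\begin{align}
(a,v\cdot B)&=(\nabla_va,B)+(a,\dv_vB),\label{ibp}\\
\|a\|^2&\le\Big\|\int a\mu\,dv\Big\|^2+\|\nabla_va\|^2,\label{poincare}\\
\|aB\|&\le K\|a\|\,\|B\|\qquad\text{if }B=B(x).\label{algebra}
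\end{align}
The first is integration by parts, using $\nabla\mu=-v\mu$. The second is the
Gaussian Poincar\'e inequality \cite[Section 4.1]{BGL}, applied for each $x$.
The third is the algebra property of $H^N(\Omega)$ \cite[Chapter 4]{AF},
applied for each $v$; here $K=K(N,\Omega)$.

\begin{definition}[Instant energy]
The instant energy is
\[
\EN:=\|h\|^2+\|E\|^2+\|w\|^2 .
\]
\end{definition}

Since $\|v\cdot E\|=\|E\|$, we have
$\frac13\EN\le\|h\|^2+\|E\|^2\le\EN$. The middle expression is
$\sum_{|\alpha|\le N}(\|\del_x^\alpha g\|_{L^2}^2+
\|\del_x^\alpha\nabla\phi\|_{L^2}^2)$, so $\EN$ is an instant energy functional
in the sense of \cite{HJ}.

\begin{definition}[Dissipation]
The dissipation rate is
\[
\DN:=\|\nabla_vh\|^2+\|\nabla_vw\|^2+\|\sigma\|^2 .
\]
\end{definition}

The identity $E=\nabla_vh-\nabla_vw$, and \eqref{poincare} applied to $h$ and
to $w$, give
\begin{equation}\label{ED}
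\|E\|^2\le2\|\nabla_vh\|^2+2\|\nabla_vw\|^2,\qquad \EN\le3\DN .
\end{equation}

\begin{remark}\label{compare}
The dissipation rate of \cite{HJ} is smaller than ours. It is
\begin{align*}
\DHJ:={}&\frac12\sum_{|\alpha|\le N}\int_\Omega\big(|\del_x^\alpha u|^2
+\lambda_0|\{\mathbf{I-P}\}\del_x^\alpha g|_\nu^2\big)\,dx\\
&+\frac\kappa2\sum_{|\alpha|\le N-1}\int_\Omega\big(|\del_x^\alpha E|^2
+4|\del_x^\alpha\sigma|^2+|\del_x^\alpha\nabla\sigma|^2\big)\,dx ,
\end{align*}
where $\mathbf{P}g=(\sigma+u\cdot v)\sqrt\mu$,
$|g|_\nu^2=\int(|\nabla_vg|^2+(1+|v|^2)g^2)\,dv$ and
$\kappa=\min\{\lambda_0/2,1/8\}$. By definition, $\lambda_0>0$ is a constant
for which
$|u|^2+\lambda_0|\{\mathbf{I-P}\}g|_\nu^2\le\int|\nabla_vh|^2\mu\,dv$ holds for
all $g=\sqrt\mu\,h$. Each derivative of $\sigma$ occurs at most three times
among the terms $\del_x^\alpha\nabla\sigma$. Hence, by \eqref{ED},
\[
\DHJ\le\tfrac12\|\nabla_vh\|^2+\tfrac1{16}\big(\|E\|^2+7\|\sigma\|^2\big)
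\le\tfrac58\DN .
\]
\end{remark}

As in \cite{HJ}, the results are a priori estimates for smooth solutions that
decay enough to allow integration by parts (see also Remark \ref{weak}). The
first is the uniform energy inequality.

\begin{theorem}\label{thm1}
Let $N\ge2$, let $\Omega=\R^3$ or $\mathbb{T}^3$, and put
$\epsilon_0=1/(100K^2)$. Every smooth solution of \eqref{pVPFP} with
$\EN(0)\le\epsilon_0$ satisfies
\begin{equation}\label{main}
\frac{d}{dt}\EN(t)+\frac34\DN(t)\le0 .
\end{equation}
Consequently $\frac{d}{dt}\EN+\DHJ\le0$ and $\sup_{t\ge0}\EN(t)\le\EN(0)$.
\end{theorem}

The second is the exponential convergence.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1},
\[
\EN(t)\le\EN(0)\,e^{-t/4}.
\]
\end{theorem}

Theorem \ref{thm2} follows at once from Theorem \ref{thm1}, because
\eqref{main} and \eqref{ED} give $\frac{d}{dt}\EN+\frac14\EN\le0$.

\begin{remark}
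The two theorems of \cite{HJ} assert, for $N\ge3$, that some instant energy
functional with small initial value satisfies the energy inequality with
dissipation $\DHJ$ and decays at the rate $2\kappa/5\le1/20$. Both are
therefore contained in Theorems \ref{thm1} and \ref{thm2}.
\end{remark}

\section{Energy estimates}\label{3}

We first record the weak form of the equation and the evolution of the field.
Since $\nabla_vh-E=\nabla_vw$, pairing \eqref{pVPFP} with a function $\psi$
gives
\begin{equation}\label{weakform}
(Th,\psi)=-(\nabla_vw,\nabla_v\psi)+(hE,\nabla_v\psi).
\end{equation}
Also $(Ta,a)=\frac12\frac{d}{dt}\|a\|^2$ for any $a$, because
$v\cdot\nabla_x$ is skew-symmetric.

Integrating \eqref{pVPFP} against $\mu\,dv$ gives $\sigma_t+\dv_xu=0$. In
Fourier variables the Poisson equation reads
$\hat E=-i\xi|\xi|^{-2}\hat\sigma$, with $\hat E(0)=\hat\sigma(0)=0$ on the
torus. Therefore
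\begin{equation}\label{field}
E_t=-\mathbf{Q}u,\qquad\|\nabla_xE\|=\|\sigma\|,
\end{equation}
where $\mathbf{Q}$ is the orthogonal projection onto gradient fields, with
symbol $\xi\otimes\xi/|\xi|^2$.

\subsection{The Maxwellian at rest}

The first estimate is the usual one.

\begin{proposition}\label{prop1}
Smooth solutions of \eqref{pVPFP} satisfy
\[
\frac{d}{dt}\big(\|h\|^2+\|E\|^2\big)+2\|\nabla_vh\|^2=2(hE,\nabla_vh).
\]
\end{proposition}

\begin{proof}
Taking $\psi=h$ in \eqref{weakform}, we get
\[
\frac12\frac{d}{dt}\|h\|^2+\|\nabla_vh\|^2=(E,\nabla_vh)+(hE,\nabla_vh).
\]
Since $E$ is a gradient field independent of $v$, \eqref{field} gives
\[
(E,\nabla_vh)=(E,u)=(E,\mathbf{Q}u)=-\frac12\frac{d}{dt}\|E\|^2.\qedhere
\]
\end{proof}

\subsection{The drifting Maxwellian}

The same estimate for $w$ yields the remaining two terms of $\DN$.

\begin{proposition}\label{prop2}
Smooth solutions of \eqref{pVPFP} satisfy
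\[
\frac{d}{dt}\|w\|^2+\|\nabla_vw\|^2+\|\sigma\|^2
\le\|\nabla_vh\|^2+2(hE,\nabla_vw).
\]
\end{proposition}

\begin{proof}
The field $TE=E_t+\sum_jv_j\del_{x_j}E$ is affine in $v$, and
$\dv_vTE=\dv_xE=\sigma$. Thus \eqref{ibp} gives
\[
(w,v\cdot TE)=(\nabla_vw,TE)+\|\sigma\|^2 .
\]
Taking $\psi=w$ in \eqref{weakform} and using $Th=Tw+v\cdot TE$, we get
\begin{equation}\label{w}
\frac12\frac{d}{dt}\|w\|^2+\|\nabla_vw\|^2+\|\sigma\|^2
=-(\nabla_vw,TE)+(hE,\nabla_vw).
\end{equation}
The functions $1,v_1,v_2,v_3$ are orthonormal in $L^2(\mu\,dv)$, and
$\|E_t\|\le\|u\|\le\|\nabla_vh\|$ by \eqref{field} and Jensen's inequality.
Hence
\[
\|TE\|^2=\|E_t\|^2+\|\nabla_xE\|^2\le\|\nabla_vh\|^2+\|\sigma\|^2 .
\]
It remains to multiply \eqref{w} by $2$ and use
$2|(\nabla_vw,TE)|\le\|\nabla_vw\|^2+\|TE\|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{4}

\begin{proof}[Proof of Theorem \ref{thm1}]
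By \eqref{algebra}, $2\|hE\|\le2K\|h\|\,\|E\|\le K\EN$. Adding Propositions
\ref{prop1} and \ref{prop2} and using \eqref{ED}, we obtain
\[
\frac{d}{dt}\EN+\DN\le2(hE,\nabla_vh+\nabla_vw)
\le K\EN\sqrt{2\DN}\le K\sqrt{6\EN}\;\DN .
\]
Thus \eqref{main} holds as long as $\EN\le1/(96K^2)$. During that time $\EN$
does not increase, so it stays at most $\epsilon_0<1/(96K^2)$. By continuity
the threshold is never reached, and \eqref{main} holds for all times. The
inequality with $\DHJ$ follows from Remark \ref{compare}.
\end{proof}

We close with two extensions, which are not needed for the theorems above.

\begin{remark}
Both theorems also hold for $N=1$. The condition $N\ge2$ was used only to get
$2\|hE\|\le K\EN$. For $N=1$, the embeddings $H^2\subset L^\infty$ and
$H^1\subset L^4$ give $\|hE\|\le C\|h\|\,\|E\|_{H^2}$, while
$\|E\|_{H^2}^2\le\|E\|^2+\|\sigma\|^2\le\mathcal{E}_1$ by \eqref{field}. So the
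same bound holds with another constant $K$.
\end{remark}

\begin{remark}\label{weak}
It suffices that $(h,E)$ be a distributional solution, continuous in time for
$\|\cdot\|$, with $\|\nabla_vh\|\in L^2_{\mathrm{loc}}(dt)$. Let $J$ be the
Fourier cutoff to $|\xi|\le R$, and let $V$ be the Hilbert space with squared
norm $\|a\|^2+\|\nabla_va\|^2$. The pair $(Jh,JE)$ solves \eqref{pVPFP} with
$J(hE)$ in place of $hE$. Since $\|va\|\le C\|a\|_V$, the functions $Jh$ and
$Jw$ lie in $L^2_{\mathrm{loc}}(V)$ and their time derivatives lie in
$L^2_{\mathrm{loc}}(V')$. This justifies the computations of Section \ref{3}
for the truncated pair \cite[Chapter III, Lemma 1.2]{T}. Letting $R\to\infty$
gives Propositions \ref{prop1} and \ref{prop2}, and hence \eqref{main}, in
time-integrated form.
\end{remark}

\end{document}
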